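# Converses to the Lupton–Smith criterion for components of a function space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupton and Smith proved that maps in the same orbit of a group-like action lie in equivalent components of map(X,Y). For a finite co-H-space X and a simply connected Y of finite type, we replace this sufficient condition by a necessary and sufficient condition for two p-completed evaluation fibrations to be equivalent. We also prove converses that assume only an abstract homotopy equivalence of components. As an application, the order of a Samelson product classifies the p-local homotopy types of the gauge groups of the multiples of a bundle over a sphere, for every simply connected compact Lie group and every prime.

## 1. Introduction

Unless stated otherwise, X is a connected finite complex and Y is a simply connected complex of finite type. Write $M_f=\mathrm{map}(X,Y;f)$, and let $\omega_f\colon M_f\to Y$ be the evaluation fibration. A hat denotes completion at a prime p, and $v_p$ is the p-adic valuation, with $v_p(0)=\infty$.

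Based maps $f\colon X\to Y$ and $u\colon K\to Y$ *pair* if $(f,u)\colon X\vee K\to Y$ extends over $X\times K$ [Od]. Equivalently, u lifts through $\omega_f$. The map f is *cyclic* if it pairs with $1_Y$, and *p-cyclic* if the composite $X\to\hat Y$ is cyclic. The set of cyclic classes is $G(X,Y)$.

### Known results

Lupton and Smith [LS, Theorem 2.4, Corollary 2.5] proved that maps in one orbit of a group-like action have equivalent components and evaluation fibrations. So finitely many orbits give finitely many homotopy types. For a co-H-space X, the orbits of the universal action are the translates of $G(X,Y)$.

Their converse is fibrewise and concerns the null orbit: $\omega_f$ is fibre homotopy equivalent to $\omega_0$ if and only if f is cyclic [LS, Theorem 3.7]. This extends work of Whitehead [Wh] and Yoon [Yo]. The survey [Sm, §2.1.1] quotes a result of Yoon for spheres X in terms of abstract homotopy types, with no finiteness hypothesis on Y. In that generality the statement is false; see Example 7.3.

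Hansen classified the components of $\mathrm{map}(S^n,S^n)$ [H1]. For suspensions X and Y, he classified evaluation fibrations up to *strong* equivalence, where the map on the fibre is prescribed [H2].

Tsukuda [Ts] showed that the components of $\mathrm{map}(S^4,BSU(2))$ are classified by the absolute value of the degree. For simple G, Kishimoto and Tsutaya [KT] showed that $\mathrm{map}(S^n,BG)$ has infinitely many homotopy types of components whenever it has infinitely many components.

For gauge groups over spheres, Theriault [Th] proved the "if" part of Theorem E(1) below. The converse has been proved for particular groups, from $SU(2)$ [Ko] to the recent case of $G_2$ at p = 2 [Ka, Vo], and under restrictions on the prime [KKT, HKST]. Recent work on $SU(n)$ gives lower bounds for the number of types [FH].

### New results

Let $f^\perp$ be the class of maps from finite connected complexes to Y that pair with f. Define $f^\perp_p$ in the same way using maps to $\hat Y$.

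**Theorem A.** Let X be a co-H-space.

1. The fibrations $\hat\omega_f$ and $\hat\omega_g$ are fibre homotopy equivalent if and only if $f_p^\perp=g_p^\perp$. This holds for every p if $f^\perp=g^\perp$.
2. If $[\Sigma^iX,Y]$ is finite for all $i\ge1$, then $\omega_f$ and $\omega_g$ are fibre homotopy equivalent if and only if $f^\perp=g^\perp$.

Maps in the same orbit satisfy $f^\perp=g^\perp$, but not conversely (Example 7.1). In the next theorems, equivalences of components need not respect evaluation.

**Theorem B.** Let X be a co-H-space.

1. $\hat M_f\simeq\hat M_0$ if and only if f is p-cyclic. If Y is finite, then $M_f\simeq M_0$ if and only if f is cyclic.
2. Suppose $f_p^\perp\subseteq g_p^\perp$ and $\pi_1M_g$ is finite. Then $\hat M_f\simeq\hat M_g$ if and only if $\hat\omega_f$ and $\hat\omega_g$ are fibre homotopy equivalent.

**Theorem C.** Let X be a suspension and Y finite. The components of map(X,Y) have finitely many homotopy types if and only if $[X,Y]/G(X,Y)$ is finite.

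**Theorem D.** Let X be a double suspension and $f\in[X,Y]$. Let $\nu\le\infty$ be the least e such that $p^ef$ is p-cyclic. Then
$$\hat M_{kf}\simeq\hat M_{lf}\iff \min(v_p(k),\nu)=\min(v_p(l),\nu),$$
and in that case the completed evaluation fibrations are equivalent.

Suppose further that Y is finite, and let N be the order of f in $[X,Y]/G(X,Y)$.

1. If $N=\infty$, then $M_{kf}\simeq M_{lf}$ if and only if $k=\pm l$.
2. If $N<\infty$, then $\nu=v_p(N)$. If also $[\Sigma^iX,Y]$ is finite for all $i\ge1$, then $M_{kf}\simeq M_{lf}$ if and only if $\gcd(k,N)=\gcd(l,N)$.

**Theorem E.** Let G be a compact connected Lie group, $n\ge3$ and $\varepsilon\in\pi_{n-1}G$. Let $\mathcal G_k$ be the gauge group of the bundle over $S^n$ classified by $k\varepsilon$.

1. Suppose G is simply connected. Let N be the order of the Samelson product $\langle\varepsilon,1_G\rangle$, which is finite. Then $\mathcal G_k$ and $\mathcal G_l$ are p-locally homotopy equivalent if and only if $v_p(\gcd(k,N))=v_p(\gcd(l,N))$.
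2. If $\varepsilon$ has infinite order, then $B\mathcal G_k\simeq B\mathcal G_l$ if and only if $k=\pm l$.

In (1) we localize identity components; the group $\pi_0\mathcal G_k\cong\pi_nG$ does not depend on k.

These converses use stronger hypotheses than the sufficient condition of [LS], and Section 7 shows that restrictions are necessary. We do not classify the abstract homotopy types of arbitrary pairs of components, and we do not compute N in general.

The proofs treat evaluation fibrations as torsors, a viewpoint that goes back to McClendon [Mc]. The counting argument is inspired by the algebraic cancellation theorems of Lovász [Lo] and Miyata [Mi].

## 2. Completion and lifting

We work up to weak equivalence and replace maps by fibrations when needed. We write $\simeq_B$ for equivalence over B. By Dold's theorem this is fibre homotopy equivalence for fibrations of CW type. The set of based homotopy classes is $[K,W]$, and $W[n]$ is the n-th Postnikov section. For fibrations with connected fibre, based and free lifting problems are equivalent.

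A *p-adic space* is the p-completion of a connected nilpotent space of finite type. We use the following standard facts [BK, MP, Su].

**(C1)** Completion of connected nilpotent spaces of finite type completes the homotopy groups and preserves fibre sequences of such spaces. A mod p homology equivalence induces a bijection on $[-,W]$ for p-adic W. For a finite complex K, the components of $\mathrm{map}(K,Y)$ and $\mathrm{map}_*(K,Y)$ are nilpotent of finite type. Their completions are the corresponding components with target $\hat Y$.

**(C2)** Let W be p-adic, and let T be the union of an increasing sequence of finite connected complexes $T_s$. Then $[T,W]$ is naturally a profinite set, and $[T,W]=\lim_s[T_s,W]$. If T has finite skeleta, the induced map on $H_i(-;\mathbb F_p)$ is a locally constant function on $[T,W]$.

To see (C2), let $W_s$ be the s-th Postnikov section of the s-th stage of the Bousfield–Kan tower. Its homotopy groups are finite, $W\simeq\operatorname{holim}W_s$, and $H^*(W;\mathbb F_p)=\operatorname{colim}H^*(W_s;\mathbb F_p)$. The Milnor sequence gives $[T,W]=\lim_s[T_s,W_s]$, and the assertions follow.

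In the next two lemmas, $P\to B$ is a fibration of p-adic spaces with connected fibre, and $u\colon V\to B$ is a map from a p-adic space.

**Lemma 2.1.** Let $T\to V$ be a mod p homology equivalence from a countable connected complex. If u lifts to P on each finite connected subcomplex of T, then u lifts to P.

*Proof.* The classes in $[T_s,P]$ lying over $u|T_s$ form a tower of nonempty compact sets. An element of its limit is a lift on T by (C2), and hence gives a lift on V by (C1). ∎

**Lemma 2.2.** Suppose $\pi_1V$ is finite. If $uz$ lifts to P for every map $z\colon Z\to V$ from a finite rationally acyclic complex, then u lifts to P.

*Proof.* The rationalization $V_{\mathbb Q}$ is simply connected and mod p acyclic. So the homotopy fibre T of $V\to V_{\mathbb Q}$ is connected, and $T\to V$ is a mod p homology equivalence by the Serre spectral sequence. Each $\pi_iT$ contains a group $(\mathbb Q_p/\mathbb Z_p)^r$ with finite index. Thus the homotopy groups of T are countable and locally finite, and T has a countable CW model. By Lemma 2.1, it suffices to factor each map $K\to T$, with K finite and connected, through a finite rationally acyclic complex.

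The image of $\pi_1K$ in $\pi_1T$ is finite, so finitely many 2-cells kill the kernel. A finite complex with finite fundamental group has finitely generated homotopy groups. We can therefore continue, for $j=2,3,\dots$, attaching finitely many (j+1)-cells to kill the kernel on $\pi_j$.

This gives a factorization $K\subset K'\to T$ in which $K'$ has finite skeleta and each $\pi_jK'$ is a finitely generated subgroup of $\pi_jT$. These groups are finite, so $K'$ is rationally acyclic.

Choose $d>\dim K$. Let Z consist of the d-skeleton of $K'$ together with a set of (d+1)-cells whose boundaries form a basis of the rational cellular d-cycles. Then Z is finite, rationally acyclic, and contains K. ∎

## 3. Torsors that map to each other are equivalent

Fix a simply connected p-adic space B and a fibration $\mathcal H\to B$ with a section 0.

**Definition.** A *torsor* is a fibration $P\to B$, whose total space and fibre F are p-adic, together with a map $+\colon P\times_B\mathcal H\to P$ over B such that:

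- the map $x\mapsto x+0$ is homotopic over B to the identity;
- for each $b\in B$ and $x\in P_b$, the translation $\mathcal H_b\to P_b$, $h\mapsto x+h$, is an equivalence.

No associativity is required. Put $U_i=\pi_i(\mathcal H_b)$, where b is the base point. Torsors have three immediate properties.

**(T1)** Translation makes F a connected H-space, hence a simple space. It identifies $\pi_iF$ with $U_i$, independently of x, and + induces addition. Each $U_i$ is a finitely generated $\mathbb Z_p$-module. Since $\pi_1F\to\pi_1P$ is onto, $\pi_1P$ acts trivially on $\pi_*F$.

**(T2)** If $u\colon Z\to B$ lifts to P, translation by a lift gives $u^*\mathcal H\simeq_Z u^*P$.

**(T3)** Let P, Q, Q′ be torsors, and let $s_0\colon P\to Q$ and $s_1,s_2\colon P\to Q'$ be maps over B. Then some map $P\to Q$ over B induces $s_{0*}-s_{1*}+s_{2*}$ on $U_*$.

For (T3), note that $(x,h)\mapsto(x,x+h)$ is an equivalence $Q'\times_B\mathcal H\to Q'\times_BQ'$. The second component d of an inverse over B induces $(x_1,x_2)\mapsto x_2-x_1$. Take $s_0+d(s_1,s_2)$.

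**Theorem 3.1.** If there are maps of torsors $a\colon P\to P'$ and $b\colon P'\to P$ over B, then $P\simeq_BP'$.

Here and below, maps over B are not required to commute with +.

*Proof.* Fix n and put $U=\bigoplus_{i\le n}U_i/pU_i$. Let $S,S'\subseteq\mathrm{End}(U)$ be the sets induced by maps $P\to P$ and $P\to P'$ over B, respectively. Let α and β be induced by a and b, and put $I=\{s-1:s\in S\}$.

By (T3), I is an additive subgroup. Also by (T3), we have $\alpha-1+s\in S'$ for $s\in S$, and $1-\alpha+s'\in S$ for $s'\in S'$. Hence
$$S=1+I,\qquad S'=\alpha+I.$$
Composition gives $\alpha S\subseteq S'$ and $\beta S'\subseteq S$. Therefore $\alpha I\subseteq I$, $\beta I\subseteq I$ and $1-\beta\alpha\in I$.

Let R be the finite unital ring generated by α and β. The left ideal $L=R(1-\beta\alpha)$ lies in I, and $R\alpha+L=R$. Bass's theorem [Lam, (20.9)] says that in a semilocal ring, $R\alpha+L=R$ implies that $\alpha+L$ contains a unit. So S′ contains an automorphism of U.

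By Nakayama's lemma, the corresponding map $P\to P'$ is surjective on $U_i$ for $i\le n$, and hence bijective there. It is thus n-connected.

Now $[P,P']$ is compact by (C1) and (C2). Let $C_n$ consist of the classes that commute up to homotopy with the projections and induce isomorphisms on $H_i(-;\mathbb F_p)$ for $i<n$. These sets are closed, nested and nonempty. An element of their intersection is a mod p homology equivalence of p-adic spaces, so it is an equivalence. Homotopy lifting makes it a map over B. ∎

## 4. Cancellation

Call a space *π-finite* if it has finitely many components and each has finitely many nonzero homotopy groups, all finite. Its homotopy cardinality [BD] is
$$|S|=\sum_{x\in\pi_0S}\ \prod_{i\ge1}|\pi_i(S,x)|^{(-1)^i}.$$
This is positive when S is nonempty. For a map $S\to S'$ of π-finite spaces, the long exact sequence gives
$$|S|=\sum_{y\in\pi_0S'}|S'_y|\cdot|\mathrm{hofib}_y|,\tag{1}$$
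where $S'_y$ is the component of y.

Call Z *balanced* if $Z=Z_0\vee\Sigma Z_0$ with $Z_0$ finite and rationally acyclic. If A is a finitely generated $\mathbb Z_p$-module and $n>\dim Z$, then
$$|\mathrm{map}_*(Z,K(A,n))|=\prod_{i\ge0}|\tilde H^{n-i}(Z;A)|^{(-1)^i}=1.\tag{2}$$
Indeed, each of the finite groups $\tilde H^j(Z_0;A)$ occurs twice, with opposite exponents.

**Lemma 4.1.** Let Z be balanced and $n>\dim Z+1$. The set $[Z,B]$ is finite. There are numbers $w(u)>0$, for $u\in[Z,B]$, such that for every torsor P,
$$|\mathrm{map}_*(Z,P[n])|=\sum_{u\text{ lifts to }P}w(u).$$
The numbers w(u) do not depend on P.

*Proof.* The spaces P[n] and B[n] are built from finitely many principal fibrations with fibres $K(A,i)$, where A is a finitely generated $\mathbb Z_p$-module. Since $\tilde H^*(Z;A)$ is finite, the based mapping spaces from Z into them are π-finite. Moreover $[Z,B]=[Z,B[n]]$.

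We apply (1) to
$$\mathrm{map}_*(Z,P[n])\to\mathrm{map}_*(Z,B[n]).$$
The fibre over u is the space $\Gamma_*(E_u)$ of based sections of the pullback $E_u\to Z$ of $P[n]\to B[n]$.

The map $u^*P\to E_u$ induces isomorphisms on the homotopy groups of the fibres in degrees below n. So these two fibrations have the same fibrewise (n−1)-st Postnikov section $D_u\to Z$. Since $n>\dim Z$, each of $u^*P$, $E_u$, $D_u$ has a section if and only if the others do.

The map $E_u\to D_u$ has fibre $K(A,n)$, where A is a quotient of $U_n$. Its coefficient system is trivial by (T1). Its pullback along any section of $D_u$ is trivial, because $H^{n+1}(Z;A)=0$. Thus every fibre of $\Gamma_*(E_u)\to\Gamma_*(D_u)$ is $\mathrm{map}_*(Z,K(A,n))$. By (1) and (2),
$$|\Gamma_*(E_u)|=|\Gamma_*(D_u)|.$$

If u does not lift to P, this number is zero. If u lifts, then by (T2), $D_u$ is equivalent to the fibrewise (n−1)-st Postnikov section $D^0_u$ of $u^*\mathcal H$. The choice of base point in the connected fibre does not matter. So we may take
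$$w(u)=|\mathrm{map}_*(Z,B[n];u)|\cdot|\Gamma_*(D_u^0)|.$$
This is positive because $\mathcal H$ has a section. ∎

**Theorem 4.2.** Let $P\to P'$ be a map of torsors over B, and suppose $P\simeq P'$ as spaces. Let V be p-adic with finite fundamental group. Then every map $V\to B$ that lifts to P′ also lifts to P. In particular, if $\pi_1P'$ is finite, then $P\simeq_BP'$.

*Proof.* Let Z be balanced. Every map $Z\to B$ that lifts to P lifts to P′. Since $P[n]\simeq P'[n]$, the two sums in Lemma 4.1 are equal. All weights are positive, so the same maps lift to P and to P′.

The same conclusion holds for any finite rationally acyclic $Z_0$: extend a map on $Z_0$ by the constant map on $\Sigma Z_0$. Lemma 2.2 now gives the first assertion. For the second, take $V=P'$ and apply Theorem 3.1. ∎

## 5. Divisible maps force a section

The results of this section need no hypothesis on the fundamental groups of the torsors.

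**Theorem 5.1.** Let P be a torsor. Suppose that for each $n\ge1$ there are a torsor $P_n$, with $P_n\simeq P$ as spaces, and a map $a_n\colon P\to P_n$ over B such that
$$a_{n*}U_i\subseteq pU_i\qquad(i\le n).$$
Then $P\to B$ has a section.

*Proof.* First we show that the connecting map $\partial\colon\pi_2B\to U_1$ of P vanishes. The connecting map of $P_1$ is $\partial_1=a_{1*}\partial$. The cokernels of $\partial$ and $\partial_1$ are the isomorphic groups $\pi_1P$ and $\pi_1P_1$.

The inclusion $\operatorname{im}\partial\subseteq p^tU_1$ holds exactly when $(\operatorname{coker}\partial)/p^t$ and $U_1/p^t$ have the same order. So it holds for $\partial$ if and only if it holds for $\partial_1$. But $\operatorname{im}\partial\subseteq p^tU_1$ implies $\operatorname{im}\partial_1\subseteq p^{t+1}U_1$. By induction, $\operatorname{im}\partial\subseteq\bigcap_tp^tU_1=0$.

Let V and $V_n$ be the universal covers of P and $P_n$; they are p-adic. Since $\partial=0$, the fibre of $V\to B$ is the universal cover $\tilde F$ of F.

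The map $a_n$ lifts to $V\to V_n$. By Theorem 4.2, the map $V_n\to B$ lifts to P, and hence to V. The composite $e_n\colon V\to V_n\to V$ is a map over B. It sends $\pi_i\tilde F$ into $p\,\pi_i\tilde F$ for $i\le n$.

Let $V_\infty\to B$ be the homotopy limit of the tower
$$V\xleftarrow{e_1}V\xleftarrow{e_2}V\xleftarrow{e_3}\cdots$$
over B. For fixed i, all but finitely many maps in the tower of groups $\pi_i\tilde F$ have image in $p\,\pi_i\tilde F$. So its inverse limit is zero. Its $\lim^1$ is zero because the groups are compact and the maps continuous.

The fibre of $V_\infty\to B$ is therefore contractible. The composite $B\simeq V_\infty\to V\to P$ gives a section. ∎

**Corollary 5.2.** Let $Q_k$, $k\in\mathbb Z$, be torsors, and suppose that $Q_0$ has a section. Suppose that for all k and m there is a map $Q_k\to Q_{km}$ over B inducing multiplication by m on $U_*$. Let $\nu\le\infty$ be the least e such that $Q_{p^e}$ has a section. The following are equivalent:

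1. $Q_k\simeq_BQ_l$;
2. $Q_k\simeq Q_l$ as spaces;
3. $\min(v_p(k),\nu)=\min(v_p(l),\nu)$.

*Proof.* For $k\ne0$, the map $Q_{p^{v_p(k)}}\to Q_k$ induces multiplication by a p-adic unit, so it is an equivalence over B. If $v_p(k)\ge\nu$, then $Q_k$ has a section, so $Q_k\simeq_B\mathcal H$. This proves (3)⇒(1), and (1)⇒(2) is clear.

Suppose (2) holds and (3) fails. After interchanging k and l, the number $i=v_p(k)$ satisfies $i<\nu$ and $i<v_p(l)$. Then $Q_{p^i}\simeq Q_l$, and the map $Q_{p^i}\to Q_l$ induces multiplication by a multiple of p. By Theorem 5.1, $Q_{p^i}$ has a section. This contradicts $i<\nu$. ∎

## 6. Proofs of the main theorems

**Lemma 6.1.** If X is a co-H-space, every $\hat\omega_f$ is a torsor for $\mathcal H=\hat M_0\to\hat Y$.

*Proof.* The fibre is connected since Y is simply connected. It and the total space are p-adic by (C1). The constant maps give the section 0. The comultiplication $\sigma\colon X\to X\vee X$ gives a fibrewise addition on $\mathrm{map}(X,\hat Y)$, and its counit homotopy gives $x+0\simeq x$ over $\hat Y$.

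The shear map $(\mathrm{in}_1,\sigma)\colon X\vee X\to X\vee X$ is a homology equivalence. Hence $(x,h)\mapsto(x,x+h)$ is a self-equivalence of $\mathrm{map}_*(X,\hat Y)^2$ over the first factor. So each translation is an equivalence, and it carries the null component to the component of x. ∎

**Proof of Theorem A.** The same maps lift through equivalent fibrations. This proves both "only if" statements.

Let T be a CW model of $M_f$ with finite skeleta. For each finite connected $K\subset T$, the map $K\to Y$ pairs with f. If $f_p^\perp\subseteq g_p^\perp$, or if $f^\perp\subseteq g^\perp$, then $K\to\hat Y$ lifts to $\hat M_g$. Lemma 2.1 then gives a map
$$\hat M_f\to\hat M_g\quad\text{over }\hat Y.\tag{3}$$
If the inclusion is an equality, there are maps in both directions, and Theorem 3.1 proves part 1.

Under the hypothesis of part 2, the fibre F of $\omega_f$ has finite homotopy groups, so $F\simeq\prod_p\hat F_p$. Hence $M_f$ is equivalent over Y to the fibre product, over all p, of the pullbacks $Y\times_{\hat Y_p}(\hat M_f)_p$. The same holds for g. So fibrewise equivalences at all primes give $M_f\simeq_YM_g$. ∎

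**Lemma 6.2.** Let Y be finite.

1. If X is a suspension, then f is p-cyclic if and only if it has finite order prime to p in $[X,Y]/G(X,Y)$.
2. If X is a co-H-space, then f is cyclic if and only if it is p-cyclic for every p.

*Proof.* Let C(Y) be the universal cover of $B\mathrm{aut}_*(Y)$. The universal fibration with fibre Y gives a fibre sequence
$$\mathrm{map}(Y,Y;1)\longrightarrow Y\xrightarrow{\ \kappa\ }C(Y).$$
Thus f is cyclic exactly when $\kappa f$ is null. The same holds for $\hat Y$.

Completion gives a map $C(Y)\to C(\hat Y)$ compatible with κ. On loop spaces it is the map from $\mathrm{map}_*(Y,Y;1)$ to the corresponding component of $\mathrm{map}_*(\hat Y,\hat Y)\simeq\mathrm{map}_*(Y,\hat Y)$. By (C1), the space $C=C(Y)$ has finite type and $C(\hat Y)\simeq\hat C$. So f is p-cyclic exactly when $\kappa f$ vanishes in $[X,\hat C]$.

If $X=\Sigma A$, then $\kappa_*$ is a homomorphism with kernel $G(X,Y)$. Its target $[X,C]=\pi_1\mathrm{map}_*(A,C;0)$ is finitely generated nilpotent, with pro-p completion $[X,\hat C]$. The kernel of pro-p completion on such a group consists of the elements of finite order prime to p. This proves part 1.

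A finite connected co-H-space X is a homotopy retract of $\Sigma\Omega X$, and hence of a finite suspension. Let $r\colon\Sigma A\to X$ be the retraction. If f is p-cyclic for all p, then $\kappa fr$ has finite order prime to every p. So $\kappa fr$ is null, and therefore $\kappa f$ is null. The converse is clear. ∎

**Proof of Theorem B.** If f is p-cyclic, then $\hat M_f\simeq\hat M_0$ by (T2).

Conversely, suppose $\hat M_f\simeq\hat M_0$. Apply Theorem 4.2 to the map $\hat M_f\to\hat Y\to\hat M_0$, with $V=\hat Y$. The identity of $\hat Y$ lifts to $\hat M_0$, so it lifts to $\hat M_f$. Thus f is p-cyclic.

If Y is finite and $M_f\simeq M_0$, this applies at every prime, and f is cyclic by Lemma 6.2. The reverse implication is [LS, Theorem 3.7]. Part 2 follows by applying Theorem 4.2 to the map (3). ∎

**Proof of Theorem C.** The "if" part is [LS, Theorem 3.10].

Suppose $[X,Y]/G(X,Y)$ is infinite. It is finitely generated nilpotent, so some f has infinite order in it. Suppose there are only finitely many homotopy types of components. Then there is an infinite set J of positive integers such that all $M_{j!f}$, $j\in J$, are equivalent. Put $j_0=\min J$ and $g=j_0!f$, and fix a prime p.

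The degree m map on the suspension coordinate induces a map $\hat M_g\to\hat M_{mg}$ over $\hat Y$. On the fibre it is the m-th power map of the loop space $\mathrm{map}_*(X,\hat Y)$. Write this loop space multiplicatively, and let c be conjugation by g. The identity
$$(hg)^m=h\,c(h)\cdots c^{m-1}(h)\,g^m$$
holds up to homotopy. So, after translation, the induced map on homotopy groups is $1+c_*+\dots+c_*^{m-1}$.

Given n, let r be the order of $c_*$ on the finite group $\bigoplus_{i\le n}U_i/pU_i$. The sum above vanishes on this group whenever pr divides m. Choose $j\in J$ so large that pr divides $m=j!/j_0!$. Then $\hat M_{mg}\simeq\hat M_g$.

The hypotheses of Theorem 5.1 therefore hold for $P=\hat M_g$, so g is p-cyclic. This contradicts Lemma 6.2, since g has infinite order modulo $G(X,Y)$. ∎

**Proof of Theorem D.** Now $\mathrm{map}_*(X,\hat Y)$ is a double loop space, so $c_*=1$ in the calculation above. The degree m map on the suspension coordinate thus gives a map $\hat M_{kf}\to\hat M_{kmf}$ inducing multiplication by m, for every integer m. Corollary 5.2 gives the first assertion.

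Let Y be finite. By Lemma 6.2, $\nu=v_p(N)$ if N is finite, and $\nu=\infty$ otherwise.

If $N=\infty$, an equivalence $M_{kf}\simeq M_{lf}$ forces $v_p(k)=v_p(l)$ for every p, so $k=\pm l$. Conversely, reversing the suspension coordinate gives $M_{kf}\simeq M_{-kf}$.

If N is finite, the completed evaluation fibrations are equivalent at all primes exactly when $\gcd(k,N)=\gcd(l,N)$. When the groups $[\Sigma^iX,Y]$ are finite, these equivalences assemble as in the proof of Theorem A(2). ∎

**Proof of Theorem E.** Let $f\in\pi_nBG$ correspond to ε. By Gottlieb [Go], $B\mathcal G_k\simeq\mathrm{map}(S^n,BG;kf)$. So $\mathcal G_k$ is the homotopy fibre of a map $\partial_k\colon G\to\Omega_0^{n-1}G$. By Lang [La], $\partial_k\simeq k\partial_1$, and $\partial_1$ is adjoint, up to sign, to $\langle\varepsilon,1_G\rangle$. Its order N is finite because G is rationally homotopy commutative.

(1) Let W be the universal cover of $\Omega_0^{n-1}G$, and let $\theta\colon G\to W$ be the lift of $\partial_1$. The identity component of $\mathcal G_k$ is the homotopy fibre of $k\theta$. Its completion $Q_k$ is a principal fibration over $\hat G$, hence a torsor for $\hat G\times\Omega\hat W$. The m-th power map of W induces a map $Q_k\to Q_{km}$ that is multiplication by m on the homotopy groups of the fibre.

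The fibration $Q_k$ has a section exactly when $k\theta$ vanishes in $[G,\hat W]$. The group $[G,W]=\pi_{n-1}\mathrm{map}_*(G,G;0)$ is finitely generated abelian, and $[G,\hat W]=[G,W]\otimes\mathbb Z_p$ by (C1). Hence $\nu=v_p(N)$. A p-local equivalence gives an equivalence of completions, so Corollary 5.2 proves "only if".

The "if" part is Theriault's argument. Power maps of degree prime to p are p-local equivalences of W, and $k\theta$ is p-locally null when $v_p(k)\ge v_p(N)$.

(2) Dwyer and Wilkerson [DW] proved that the identity component of $\mathrm{map}(\widehat{BG},\widehat{BG})$ is the p-completion of $BZ(G)$, where Z(G) is the centre. Its n-th homotopy group vanishes for $n\ge3$. So no nonzero element of $\pi_n\widehat{BG}$ is cyclic. Since f has infinite order, $\nu=\infty$ at every prime, and Theorem D forces $k=\pm l$. A reflection of $S^n$ gives the converse. ∎

## 7. Examples

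**Example 7.1 (orbits are finer than homotopy types).** The group $\pi_{11}S^4\cong\mathbb Z/15$ is generated by a suspension $E\alpha$, where $\alpha\in\pi_{10}S^3$ has stable order 15 [To]. The Whitehead product $[\iota_4,E\alpha]=\pm[\iota_4,\iota_4]\circ E^4\alpha$ has order 15, by Serre's odd-primary splitting of $\Omega S^4$. So $G(S^{11},S^4)=0$, and there are 15 orbits.

By Theorem D and its proof, there are exactly four homotopy types of components and four types of evaluation fibrations, one for each divisor of 15. This does not conflict with Hansen's classification, which concerns strong equivalence.

**Example 7.2 (Theorem A(2) needs its finiteness hypothesis).** Let β generate $H^3(K(\mathbb Z/5,2);\mathbb Z)$, and let Y be the homotopy fibre of
$$\iota_4\beta\colon K(\mathbb Z,4)\times K(\mathbb Z/5,2)\to K(\mathbb Z,7).$$
Let f generate $\pi_4Y$, and let s generate $H^4(S^4)$. On the degree k component, evaluation pulls $\iota_4\beta$ back to $\iota_4\beta+s\cdot k\beta$. So $\omega_{kf}$ is the principal $K(\mathbb Z,2)$-fibration classified by $k\beta\in H^3(Y;\mathbb Z)=\mathbb Z/5$.

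Thus $f^\perp=(2f)^\perp$. But a fibre homotopy equivalence preserves the transgression up to sign, and $2\beta\ne\pm\beta$.

**Example 7.3 (Theorem B fails without finite type).** Put $N_i=\mathrm{map}(S^2,\mathbb CP^2;i)$ for $i=0,1$. These spaces are simply connected. Let $j\colon S^2\to\mathbb CP^2\to N_0$ be the standard inclusion followed by the inclusion of constant maps. Interchanging the factors of $S^2\times S^2$ gives
$$\mathrm{map}(S^2,N_0;j)\cong\mathrm{map}(S^2,N_1;0).$$

Let Y be a CW model of the product of countably many copies of each of $N_0$ and $N_1$. Let f be j in one factor and constant in the others. Reindexing factors gives $M_f\simeq M_0$.

If f were cyclic, retracting Y onto $\mathbb CP^2$ would give a map $S^2\times\mathbb CP^2\to\mathbb CP^2$ pulling the generator x back to $s+x$. This is impossible, since $(s+x)^3=3sx^2\ne0$.

**Example 7.4 (the p-adic statement of Theorem B(1) fails for $X=\mathbb CP^2$).** Let L be the canonical line bundle on $\mathbb CP^\infty$, and let H be its restriction to X. For a spectrum E, let $\Phi(E)\to\mathbb CP^\infty$ be the fibration with fibres $\Omega_0^\infty(S^{L_z-\mathbb C}\wedge E)$.

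Put $R=\Sigma^2KO\vee\Sigma^6KO$, so that $\Sigma^4R\simeq R$ and $\pi_1R=0$. Then $Y=\Phi(R)$ is simply connected of finite type. Let f be the inclusion $X\subset\mathbb CP^\infty$ followed by the zero section.

The virtual bundle $(L-\mathbb C)\otimes(H-\mathbb C)$ on $\mathbb CP^\infty\times X$ has $c_1=0$. It is therefore spin, and so KO-orientable [ABS]. Hence, fibrewise,
$$S^{L\otimes H-\mathbb C}\wedge R\simeq S^{L-\mathbb C}\wedge S^{H-\mathbb C}\wedge R.$$
Each component of $\mathrm{map}(X,\mathbb CP^\infty)$ is equivalent to $\mathbb CP^\infty$. Taking sections over X gives
$$M_0\simeq\Phi(F(X_+,R)),\qquad M_f\simeq\Phi(F(T,R)).$$
Here $F(-,-)$ is the function spectrum and $T=X^{\mathbb C-H}$ is the Thom spectrum.

Stably, $X_+\simeq S^0\vee\Sigma^2C\eta$. The mod 2 Thom class τ of T satisfies $Sq^2\tau=x\tau$ and $Sq^2(x\tau)=0$. So $T=C\eta\cup e^4$ and $T/S^0\simeq S^2\vee S^4$.

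Wood's theorem gives $KO\wedge C\eta\simeq KU$. Since $\pi_3KU=0$, it follows that $KO\wedge T\simeq KO\wedge(C\eta\vee S^4)$ as KO-modules. Both function spectra are therefore equivalent to $R\vee KU\vee KU$, and $M_f\simeq M_0$.

On the other hand, the fibres of $\omega_0$ and $\omega_f$ are
$$\Omega_0^\infty(KU\vee KU)\quad\text{and}\quad\Omega_0^\infty(\Sigma^{-2}R\vee\Sigma^{-4}R).$$
Only the second has 2-torsion in its homotopy groups. A pairing μ of f with the identity would give an equivalence $h\mapsto\mu(-,h(-))$ between these fibres. Thus f is neither cyclic nor 2-cyclic.

## References

- [ABS] M. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3, Suppl. 1 (1964).
- [BD] J. Baez, J. Dolan, *From finite sets to Feynman diagrams*, in Mathematics Unlimited, Springer, 2001.
- [BK] A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, 1972.
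- [DW] W. Dwyer, C. Wilkerson, *The center of a p-compact group*, Contemp. Math. 181 (1995).
- [FH] M. Frankland, Y. Hu, *Lower bounds on the number of homotopy types of SU(n)-gauge groups over spheres*, arXiv:2608.10436.
- [Go] D. Gottlieb, *Applications of bundle map theory*, Trans. Amer. Math. Soc. 171 (1972).
- [H1] V. L. Hansen, *The homotopy problem for the components in the space of maps on the n-sphere*, Quart. J. Math. 25 (1974).
- [H2] V. L. Hansen, *Equivalence of evaluation fibrations*, Invent. Math. 23 (1974).
- [HKST] S. Hasui, D. Kishimoto, T. So, S. Theriault, *Odd primary homotopy types of the gauge groups of exceptional Lie groups*, arXiv:1803.10401.
- [Ka] M. Kameko, *The 2-local homotopy types of G₂-gauge groups*, arXiv:2512.06696.
- [KKT] D. Kishimoto, A. Kono, M. Tsutaya, *On p-local homotopy types of gauge groups*, Proc. Roy. Soc. Edinburgh A 144 (2014).
- [Ko] A. Kono, *A note on the homotopy type of certain gauge groups*, Proc. Roy. Soc. Edinburgh A 117 (1991).
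- [KT] D. Kishimoto, M. Tsutaya, *Infiniteness of A∞-types of gauge groups*, arXiv:1502.02781.
- [La] G. Lang, *The evaluation map and EHP sequences*, Pacific J. Math. 44 (1973).
- [Lam] T. Y. Lam, *A First Course in Noncommutative Rings*, Graduate Texts in Math. 131.
- [Lo] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. 18 (1967).
- [LS] G. Lupton, S. B. Smith, *Criteria for components of a function space to be homotopy equivalent*, arXiv:math/0609650.
- [Mc] J. F. McClendon, *On evaluation fibrations*, Houston J. Math. 7 (1981).
- [Mi] T. Miyata, *Note on direct summands of modules*, J. Math. Kyoto Univ. 7 (1967).
- [MP] J. P. May, K. Ponto, *More Concise Algebraic Topology*, Univ. of Chicago Press, 2012.
- [Od] N. Oda, *The homotopy set of the axes of pairings*, Canad. J. Math. 42 (1990).
- [Sm] S. B. Smith, *The homotopy theory of function spaces: a survey*, arXiv:1009.0804.
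- [Su] D. Sullivan, *Genetics of homotopy theory and the Adams conjecture*, Ann. of Math. 100 (1974).
- [Th] S. Theriault, *The homotopy types of Sp(2)-gauge groups*, Kyoto J. Math. 50 (2010).
- [To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton, 1962.
- [Ts] S. Tsukuda, *Comparing the homotopy types of the components of Map(S⁴,BSU(2))*, J. Pure Appl. Algebra 161 (2001).
- [Vo] Dang Vo Phuc, *A note on the 2-local homotopy types of G₂-gauge groups*, arXiv:2607.03684.
- [Wh] G. W. Whitehead, *On products in homotopy groups*, Ann. of Math. 47 (1946).
- [Yo] Y. S. Yoon, *On n-cyclic maps*, J. Korean Math. Soc. 26 (1989).
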